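\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}

\begin{document}

\title[Profinite groups with many elements of prime power order]
{Short proofs for profinite groups with many elements of prime power order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite groups, centralizers, Sylow subgroups}
\subjclass[2020]{20E18}

\begin{abstract}
Shumyatsky described the profinite groups whose elements all have prime power
order, and proved two more general results.

\noindent Theorem \ref{cent}. If the centralizer of each nontrivial element of
a profinite group $G$ is virtually pro-$p$, with $p$ allowed to depend on the
element, then $G$ is virtually pro-$p$ for some prime $p$.

\noindent Theorem \ref{ord}. If every element of infinite order in a profinite
group $G$ has prime power order, then $G$ is torsion or is virtually pro-$p$
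for some prime $p$.

\noindent We deduce both from the same two short lemmas on Sylow subgroups.
The proofs use neither the classification of finite simple groups nor the odd
order theorem.
\end{abstract}

\maketitle

\section{Introduction}

A group is called a CP-group if the order of each of its elements is a prime
power. The finite CP-groups are known from the work of Higman \cite{higman},
Suzuki \cite{suzuki} and Brandl \cite{brandl}, and the locally finite ones from
that of Delgado and Wu \cite{delgado}. In a profinite group orders are
supernatural numbers, so that a generator of $\mathbb Z_p$, for instance, has
prime power order. A profinite group is virtually pro-$p$ if one of its open
subgroups is pro-$p$. The following three theorems are due to Shumyatsky
\cite{source}.

\begin{theorem}\label{cp}
Every profinite CP-group $G$ is virtually pro-$p$ for some prime $p$. Suppose
that $G$ is infinite and differs from its largest normal pro-$p$ subgroup $P$.
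Then one of the following holds.
\begin{enumerate}
\item $G$ is a Frobenius group with kernel $P$, and a complement is cyclic of
prime power order or (generalized) quaternion.
\item $G$ is a $3$-step group: $G/P$ is a Frobenius group whose kernel is a
cyclic $q$-group, for an odd prime $q\ne p$, and whose complement is a cyclic
$p$-group, and the preimage of this kernel is a Frobenius group with
kernel $P$.
\item $G/P$ is $L_2(4)$, $L_2(8)$, $Sz(8)$ or $Sz(32)$, and $P$ is a Cartesian
product of natural modules for $G/P$.
\end{enumerate}
\end{theorem}

The main results of \cite{source} weaken the CP-condition in two ways.

\begin{theorem}\label{cent}
For a profinite group $G$ the following are equivalent: $G$ is virtually
pro-$p$ for some prime $p$; for every $1\ne x\in G$ the centralizer $C_G(x)$ is
virtually pro-$p$ for some prime $p=p(x)$.
\end{theorem}

\begin{theorem}\label{ord}
Suppose that every element of infinite order in a profinite group $G$ has prime
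power order. Then $G$ is torsion or is virtually pro-$p$ for some prime $p$.
\end{theorem}

In \cite{source} the three theorems are proved by different methods. Theorem
\ref{cp} is deduced from a theorem on groups with pronilpotent centralizers.
Theorem \ref{cent} is reduced to prosoluble groups by the odd order theorem and
the classification of finite simple groups. For Theorem \ref{ord}, bounds on
the Fitting height and the nonsoluble length give a characteristic series of
length at most $24$. Two inductions follow, which use Wilson's structure
theorem for compact torsion groups \cite{wilson}.

We give one argument for all three, and it needs no information about
composition factors or characteristic series. Lemma \ref{finite} shows that it
is enough to exclude infinite Sylow subgroups for two different primes $p$ and
$q$. If there are such subgroups, Lemma \ref{frattini} provides an open
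subgroup of a Sylow $p$-subgroup normalized by $\mathbb Z_q$ or by
$C_q\times C_q$. A look at the fixed points then gives a contradiction.

Several ingredients come from earlier work. The chain of normalizers in Lemma
\ref{frattini} appears in Shumyatsky and Zalesskii \cite{sz} and in
\cite[Lemma 4.4]{source}. The fixed point arguments adapt
\cite[Lemmas 4.2 and 5.3]{source}. Lemmas \ref{abelian}, \ref{finite} and
\ref{lie} are special cases of theorems of Hall and Kulatilaka \cite{haku},
Herfort \cite{herfort} and Shumyatsky \cite{qj}, respectively. We prove these
cases directly, so the general theorems are not needed. The contribution of
this note is the reduction to these few facts.

Beyond textbook material, Theorem \ref{cent} uses only Zelmanov's theorem on
torsion pro-$p$ groups. Theorem \ref{ord} also uses two theorems on Lie
algebras. These enter \cite{source} as well, through the result of \cite{qj},
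which is quoted there without proof. The list in Theorem \ref{cp} comes, as in
\cite{source}, from the list of finite CP-groups.

Section 2 contains the quoted results and the common part of the argument. Each
of the remaining sections treats one theorem.

\section{Preliminaries}

Subgroups of profinite groups are closed unless they are called abstract, and
actions are continuous. We write $A^\#$ for $A\setminus\{1\}$. Profinite Sylow
theory \cite[Section 2.3]{rz} is used freely. We begin with standard facts on
coprime action.

\begin{lemma}\label{coprime}
Let a prosoluble group $A$ act on a profinite group $K$ of coprime order.
\begin{enumerate}
\item[(i)] $C_{K/N}(A)=C_K(A)N/N$ for every $A$-invariant normal subgroup $N$.
\item[(ii)] $K$ has an $A$-invariant Sylow $r$-subgroup for every prime $r$.
\item[(iii)] If $K$ is pro-$p$ and $A\cong C_q\times C_q$, then
$K=\prod_{a\in A^\#}C_K(a)$.
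\item[(iv)] The union of the subgroups $C_K(U)$, where $U$ is open in $A$, is
dense in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i)--(iii) are the inverse limit forms of
\cite[Theorems 6.2.2 and 5.3.16]{go}. The $A$-invariant open normal subgroups
$N$ form a base at $1$ in $K$. For such an $N$ the kernel $U$ of the action on
$K/N$ is open, and $K=C_K(U)N$ by (i). This gives (iv).
\end{proof}

\begin{theorem}[Zelmanov \cite{ze}]\label{torsion}
A torsion pro-$p$ group is locally finite.
\end{theorem}

For residually finite groups the Hall--Kulatilaka theorem has a short proof. It
uses the classical fact that a finite Frobenius complement has nontrivial
centre \cite[Satz V.8.18]{huppert}.

\begin{lemma}\label{abelian}
An infinite group $X$ that is locally finite and residually finite has an
infinite abelian subgroup.
\end{lemma}

\begin{proof}
Suppose that all nontrivial elements have finite centralizers, and fix
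$x\in X^\#$. For each nontrivial $c\in C_X(x)$ choose an element that does not
commute with $c$. Together with $x$, these elements generate a finite subgroup
$F\ne1$ with $Z(F)=1$. Choose a normal subgroup $N$ of finite index such that
$C_N(f)=1$ for all $f\in F^\#$. If $y\in N^\#$, then $F$ acts without
nontrivial fixed points on the finite group $\langle y^F\rangle\le N$. So $F$
is a Frobenius complement, contrary to $Z(F)=1$.

Hence some $x_1\ne1$ has infinite centralizer. Take a subgroup of finite index
in $C_X(x_1)$ that does not contain $x_1$, and repeat the argument in that
subgroup. This yields distinct commuting elements $x_1,x_2,\dots$.
\end{proof}

The next two lemmas are the basis of all three proofs.

\begin{lemma}\label{finite}
Let $G$ be a profinite group in which the order of each element is divisible by
only finitely many primes. If the Sylow $q$-subgroups of $G$ are finite for all
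primes $q\ne p$, then $G$ is virtually pro-$p$.
\end{lemma}

\begin{proof}
Suppose not, and let $F$ be any finite soluble $p'$-subgroup. For the primes
dividing $|F|$ the Sylow subgroups of $G$ are finite, so $G$ has an open normal
subgroup $N$ of order coprime to $|F|$. As $N$ is not pro-$p$, Lemma
\ref{coprime}(ii) shows that $F$ normalizes a Sylow $r$-subgroup $S\ne1$ of $N$
for some $r\ne p$. Then $FS$ is a finite soluble $p'$-subgroup larger than $F$.

Starting from $F=1$, we obtain a strictly increasing chain of finite
$p'$-subgroups. By Lemma \ref{abelian} its union contains an infinite abelian
subgroup. The closure $A$ of that subgroup is an infinite abelian pro-$p'$
group. It is the Cartesian product of its Sylow subgroups, and these are
finite, so infinitely many of them are nontrivial. Thus $A$ has an element of
order divisible by infinitely many primes, a contradiction.
\end{proof}

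\begin{lemma}\label{frattini}
Let $P$ be a Sylow $p$-subgroup of a profinite group $G$, and suppose that the
Sylow $q$-subgroups of $G$ are infinite for some $q\ne p$. Then some open
subgroup $K$ of $P$ is normalized by a subgroup $A$ such that either
\begin{enumerate}
\item[(a)] $A\cong\mathbb Z_q$, or
\item[(b)] $A\cong C_q\times C_q$ and $A$ lies in an infinite abelian pro-$q$
subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose open normal subgroups $N_1\ge N_2\ge\cdots$ such that $q^i$ divides
$|G:N_i|$, and put $H_i=N_G(P\cap N_i)$. Since
$P\cap N_{i+1}=(P\cap N_i)\cap N_{i+1}$, we have $H_i\le H_{i+1}$. Hence we can
choose Sylow $q$-subgroups $Q_i$ of $H_i$ with $Q_1\le Q_2\le\cdots$. By the
Frattini argument $G=N_iH_i$, and so $|Q_i|\ge q^i$.

If some $Q_i$ has an element of infinite order, then (a) holds with
$K=P\cap N_i$. Otherwise $\bigcup_iQ_i$ is an infinite locally finite
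$q$-group by Theorem \ref{torsion}, and it has an infinite abelian subgroup $E$
by Lemma \ref{abelian}. Choose $a\in E$ of order $q$, an open normal subgroup
$N$ of $G$ with $a\notin N$, and $b\in E\cap N$ of order $q$. The group
$A=\langle a,b\rangle\cong C_q\times C_q$ lies in some $Q_i$ and in the closure
of $E$. So (b) holds with $K=P\cap N_i$.
\end{proof}

The last two results are used only in Section 5. A Lie algebra is called PI if
it satisfies a nonzero Lie polynomial identity.

\begin{theorem}[Zelmanov {\cite[Theorem 1.1]{ze17}}]\label{zlie}
Let $L$ be a PI Lie algebra over a field, generated by a finite set $Y$. If the
elements of $Y$ and all their iterated commutators are ad-nilpotent, then $L$
is nilpotent.
\end{theorem}

\begin{theorem}[Bahturin and Zaicev \cite{bz}]\label{bz}
Let a finite soluble group $B$ act by automorphisms on a Lie algebra $L$ over a
field whose characteristic does not divide $|B|$. If $C_L(B)$ is PI, then so
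is $L$.
\end{theorem}

\section{Proof of Theorem \ref{cp}}

Let $G$ be a profinite CP-group. Suppose that it has infinite Sylow subgroups
for two primes $p\ne q$, and take $K$ and $A$ from Lemma \ref{frattini}. Then
$K\ne1$, while the CP-condition gives $C_K(a)=1$ for all $a\in A^\#$. This
contradicts Lemma \ref{coprime}(iv) in case (a) and Lemma \ref{coprime}(iii) in
case (b). By Lemma \ref{finite}, $G$ is virtually pro-$p$ for some $p$.

For the second assertion we recall the finite classification
\cite{higman,brandl,delgado}. If $H$ is a finite CP-group and $O=O_p(H)$ is
neither $1$ nor $H$, then one of the following holds:
\begin{enumerate}
\item $H/O$ is a cyclic or (generalized) quaternion $q$-group with $q\ne p$;
\item $H/O$ is a Frobenius group whose kernel is a cyclic $q$-group, with
$q\ne p$ odd, and whose complement is a cyclic $p$-group;
\item $p=2$, the group $H/O$ is $L_2(4)$, $L_2(8)$, $Sz(8)$ or $Sz(32)$, and
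$O$ is a direct sum of natural modules.
\end{enumerate}
Apply this to $H=G/N$ for all open normal subgroups $N$ of $G$ properly
contained in $P$. Here $O=P/N$, so the case that occurs depends only on $G/P$.
In the first two cases let $Q$ be a Sylow $q$-subgroup of $G$. Then $C_P(a)=1$
for all $a\in Q^\#$, so $PQ$ is a Frobenius group with kernel $P$, as required.
In the third case $P$ is elementary abelian. Its Pontryagin dual is the union
of the duals of the modules $P/N$. It is therefore a sum, and hence a direct
sum, of irreducible modules dual to natural ones. So $P$ is a Cartesian product
of natural modules. \hfill$\qed$

\section{Theorem \ref{cent}}

Subgroups of a virtually pro-$p$ group are virtually pro-$p$, so only one
implication needs proof.

\begin{proof}[Proof of Theorem \ref{cent}]
Assume the condition on centralizers. Each $x\ne1$ lies in $C_G(x)$, so its
order is divisible by only finitely many primes. By Lemma \ref{finite} it is
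enough to show that $G$ cannot have infinite Sylow subgroups for two primes
$p\ne q$. Suppose that it does, and take $K$ and $A$ from Lemma
\ref{frattini}. Then $K$ is infinite.

By hypothesis, no nontrivial element centralizes both an infinite pro-$p$
subgroup and an infinite pro-$q$ subgroup. In both cases of the lemma, $A$ lies
in an infinite abelian pro-$q$ subgroup. Hence $C_K(a)$ is finite for all
$a\in A^\#$. In case (b), Lemma \ref{coprime}(iii) now shows that $K$ is
finite, a contradiction.

In case (a) the subgroups $C_K(U)$, with $U$ open in $A\cong\mathbb Z_q$, form
a chain of finite groups. By Lemma \ref{coprime}(iv) their union is dense in
$K$, and hence infinite. By Lemma \ref{abelian} it contains an infinite abelian
subgroup $E$. Any $x\in E^\#$ centralizes the closure of $E$, an infinite
pro-$p$ group, and also some $U$, an infinite pro-$q$ group. This is again a
contradiction.
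\end{proof}

\section{Theorem \ref{ord}}

Here we need the analogue of Lemma \ref{coprime}(iii) for torsion, which is the
pro-$p$ case of the main theorem of \cite{qj}. The use of eigenvectors follows
\cite{ks,qj}, and Step 2 is an instance of an argument of Wilson and Zelmanov
\cite{wz}; see \cite{als} for an account of this method. We work inside the
graded group algebra, so that $p$-adic analytic groups are not needed.

\begin{lemma}\label{lie}
Let $A\cong C_q\times C_q$ act on a pro-$p$ group $K$, where $p\ne q$. If
$C_K(a)$ is torsion for every $a\in A^\#$, then $K$ is torsion.
\end{lemma}

\begin{proof}
Passing to the subgroup generated by one $A$-orbit, we may assume that $K$ is
topologically finitely generated. We show that $K$ is then finite.

We use the following standard construction (cf.\
\cite[Chapters 7, 11 and 12]{ddms}). Let $\mathbb F$ be a finite field of
characteristic $p$ containing a primitive $q$th root of unity, and let $I$ be
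the augmentation ideal of $\mathbb F[[K]]$. The ideals $I^n$ are open and have
zero intersection, so the subgroups $D_n=K\cap(1+I^n)$ form a base of open
normal subgroups. The unital algebra $R=\bigoplus_{n\ge0}I^n/I^{n+1}$ is
generated by the finite-dimensional space $I/I^2$. For $g\in D_n$ call
$g-1+I^{n+1}$ the \emph{symbol} of $g$ in degree $n$. Taking symbols embeds
$D_n/D_{n+1}$ in the additive group of $I^n/I^{n+1}$, and
\[
[g,h]-1=g^{-1}h^{-1}\bigl((g-1)(h-1)-(h-1)(g-1)\bigr).
\]
Hence the $\mathbb F$-span $M$ of all symbols is a graded Lie subalgebra of
$R$. It contains $I/I^2$ and is $A$-invariant.

Fix $a\in A^\#$ and put $C=C_K(a)$. The projection
$q^{-1}(1+a+\dots+a^{q-1})$ of $M$ onto $C_M(a)$ sends a symbol of degree $n$
to the symbol of an $a$-fixed element of $D_n/D_{n+1}$. By Lemma
\ref{coprime}(i), $C_M(a)$ is therefore spanned by symbols of elements of $C$.

\smallskip
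\emph{Step 1. Every element of $C_M(a)$ is nilpotent in $R$.}
Such an element is a linear combination of symbols of some
$g_1,\dots,g_k\in C$. By Theorem \ref{torsion} the $g_i$ generate a finite
$p$-group, whose augmentation ideal over $\mathbb F$ is nilpotent. So all
sufficiently long products of the $g_i-1$ vanish, and the same holds for the
symbols.

\smallskip
\emph{Step 2. $M$ is PI.}
The closed sets $\{g\in C: g^{p^k}=1\}$ cover $C$. By Baire's theorem there are
$t\in C$, $m\ge1$ and a power $e$ of $p$ such that $(tu)^e=1$ for all
$u\in C\cap D_m$. Let $u_j\in C\cap D_{n_j}$, where $n_j\ge m$ for
$j=1,\dots,e$. In characteristic $p$ we have
\[
(tu_1\cdots u_e-1)^e=0.
\]
Expand the left side in $t-1,u_1-1,\dots,u_e-1$. The equation remains true when
any of the $u_j$ are replaced by $1$. So, by inclusion--exclusion, the terms
that involve every $u_j-1$ sum to zero. Those of length $e$ are the $e!$
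products of the $u_j-1$ in all orders, each occurring once. The longer ones lie
in $I^{n_1+\dots+n_e+1}$. Passing to symbols and using multilinearity, we get
$\sum_{\sigma\in S_e}z_{\sigma(1)}\cdots z_{\sigma(e)}=0$ for all homogeneous
$z_j\in C_M(a)$ of degree at least $m$.

As $e$ is a power of $p$, the identity $[z,y,\dots,y]=[z,y^e]$, with $y$
repeated $e$ times, holds in the free associative $\mathbb F$-algebra. Its
linearization gives, for these $z_j$ and all $z\in M$,
\[
\sum_{\sigma\in S_e}[z,z_{\sigma(1)},\dots,z_{\sigma(e)}]
=\Bigl[z,\sum_{\sigma\in S_e}z_{\sigma(1)}\cdots z_{\sigma(e)}\Bigr]=0.
\]
Substituting $z_j=[x_{j1},\dots,x_{jm}]$ gives a multilinear Lie identity of
$C_M(a)$. It is nonzero, because the monomial
$zx_{11}\cdots x_{1m}\cdots x_{e1}\cdots x_{em}$ occurs in it with coefficient
$1$. Theorem \ref{bz}, applied to $\langle a\rangle$, shows that $M$ is PI.

\smallskip
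\emph{Step 3. $K$ is finite.}
Choose a basis of $I/I^2$ consisting of common eigenvectors for $A$, and let
$L\le M$ be the Lie algebra that it generates. Every nonzero commutator in this
basis, including those of length one, is a common eigenvector. Since $A$ is
noncyclic, every homomorphism $A\to\mathbb F^\times$ has nontrivial kernel. So
each such commutator is fixed by some $a\in A^\#$. By Step 1 it is nilpotent in
$R$, and hence ad-nilpotent. By Step 2 and Theorem \ref{zlie}, $L$ is
nilpotent.

Thus $L$ has a finite basis $y_1,\dots,y_s$ consisting of such commutators.
Since $L$ generates $R$, the ordered monomials $y_1^{k_1}\cdots y_s^{k_s}$ span
$R$ (the easy half of the Poincar\'e--Birkhoff--Witt theorem). The $y_i$ are
nilpotent, so $R$ has finite dimension. Hence $I^n=I^{n+1}=\cdots$ for some
$n$. Then $I^n=0$, the open subgroup $D_n$ is trivial, and $K$ is finite.
\end{proof}

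\begin{proof}[Proof of Theorem \ref{ord}]
Suppose that $G$ is not torsion. By hypothesis, some Sylow $p$-subgroup $P$ is
then not torsion. Also by hypothesis, the order of each element of $G$ is
divisible by only finitely many primes. By Lemma \ref{finite} it is enough to
show that the Sylow $q$-subgroups are finite for all $q\ne p$. Suppose that
this fails for some $q$, and take $K$ and $A$ from Lemma \ref{frattini}. Being
open in $P$, the group $K$ is not torsion.

If $x\in K^\#$ and $a\in A^\#$ commute, then the order of $xa$ is $|x||a|$,
which is not a prime power. So both $x$ and $a$ have finite order. In case (a)
it follows that $C_K(a)=1$ for all $a\in A^\#$, and then $K=1$ by Lemma
\ref{coprime}(iv). In case (b) it follows that $C_K(a)$ is torsion for all
$a\in A^\#$, and then $K$ is torsion by Lemma \ref{lie}. Either conclusion is a
contradiction.
\end{proof}

\end{document}
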